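\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Herm}{\mathrm{Herm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{A completion theorem for complex equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every system of at least $d^2-d+3\sqrt d$ equiangular lines in $\C^d$ is contained in a unique system of $d^2$ equiangular lines, that is, in a SIC. Singer's systems of $d^2-d+1$ lines show that the number of missing lines allowed here is asymptotically optimal.

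The proof rests on a structure theorem for nonnegative algebraic curvature operators: one of rank $k$ that does not split involves at most $k+\sqrt{2k}+1$ variables. This bound is sharp up to an additive constant for infinitely many $k$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Let $v_1,\dots,v_N\in\C^d$ be unit vectors spanning distinct lines, with $d,N\geq2$. The lines are \textbf{equiangular with overlap $\alpha$} if $|v_i^*v_j|^2=\alpha$ for all $i\neq j$. Such a system has at most $d^2$ lines, and we call $d^2-N$ its \textbf{deficiency}. A system of deficiency zero is a \textbf{SIC}, short for symmetric informationally complete measurement.

Most work on SICs concerns Zauner's conjecture that they exist in every dimension, a proof of which has recently been announced (see the introduction of \cite{VO}). We are concerned with a different problem: which equiangular systems are \emph{part} of a SIC? Small systems typically are not. For instance, Zhu, Teo, and Englert \cite{ZTE} observe that a generic triple of lines in $\C^4$ with the correct overlap lies in no Weyl--Heisenberg SIC. At the other end of the range, one may ask how small the deficiency must be to guarantee a completion.

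The model for results of this kind is Bruck's theorem \cite{Bru} that a net of small deficiency extends to an affine plane. Weiner \cite{Wei} proved an analog for mutually unbiased bases, in which one basis is missing. For equiangular lines that also form a tight frame, Fickus, Jasper, and Mixon \cite{FJM} showed that $d^2-d+1<N<d^2$ is impossible. The closest result we know of is for real lines:

\begin{theorem}[{\cite[Theorem 4.1]{Com}}]
Let $q\geq101$ be odd and $d=q^2-2$. If $0\leq k\leq 0.503\,q^2$, then every system of $\binom{d+1}{2}-k$ equiangular lines in $\R^d$ with common cosine $1/q$ has a unique completion to $\binom{d+1}{2}$ lines.
\end{theorem}

Our main result answers the complex question up to a lower-order term. It makes no assumption on the overlap, and it does not use the existence of SICs.

\begin{theorem} \label{thm:main}
Every system of equiangular lines in $\C^d$ of deficiency
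\begin{equation} \label{eqn:bound}
k\leq d-3\sqrt d
\end{equation}
is contained in a SIC. Moreover, the $k$ added lines are the only lines that can be adjoined to the system, so the SIC is unique.
\end{theorem}

Whenever $d-1$ is a prime power, there is a system of deficiency $d-1$ that lies in no SIC (Example \ref{ex:singer}). Thus the leading term in \eqref{eqn:bound} cannot be improved.

To find the missing lines, we attach to the system a tensor with the symmetries of a Riemannian curvature tensor, and show that it breaks into pieces of rank one. By a \textbf{curvature bracket} we mean an alternating bilinear map $[\,,]:V\times V\to E$, from a real vector space to a Euclidean space (both finite-dimensional), whose values span $E$ and which satisfies the Bianchi identity
\begin{equation} \label{eqn:bianchi}
\langle[a,b],[c,e]\rangle=\langle[a,c],[b,e]\rangle-\langle[a,e],[b,c]\rangle.
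\end{equation}
This is the same data as a positive semidefinite algebraic curvature operator on $\Lambda^2V$. Its \textbf{rank} is $\dim E$, and its \textbf{dimension} is the codimension of $\{y:[y,V]=0\}$ in $V$. It \textbf{splits} if $E$ is the orthogonal sum of two nonzero subspaces such that both components of the bracket satisfy \eqref{eqn:bianchi}.

A split bracket of rank $k$ can have dimension $2k$. One that does not split is much more constrained.

\begin{theorem} \label{thm:curvature}
Suppose a curvature bracket of rank $k$ and dimension $n$ does not split. If $\delta=n-k$ is at least $2$, then
\[\delta(\delta-1)\leq 2k-4.\]
\end{theorem}

In particular, this applies to every extreme ray of the cone of positive semidefinite curvature operators. The symmetric spaces $\mathrm{SU}(p)/\mathrm{SO}(p)$ show that the resulting bound on $n$ is sharp up to an additive constant (Example \ref{ex:symmetric}).

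\begin{remark}
Several ingredients have earlier sources. Weiner \cite{Wei} studies the operator left over by an incomplete system, and Cariello \cite{Car} isolates its symmetry, invariance under realignment. For real lines this operator yields a flat bilinear form, which is the tool used in \cite{Com}. Simultaneous diagonalization at a vector of maximal rank is standard for flat bilinear forms \cite{Moo} and for holonomy systems \cite{Sim}. Our use of constant multiplicities is modeled on the familiar argument for principal curvatures of hypersurfaces. The one substantial result we quote is a quantitative Sylvester--Gallai theorem of Dvir, Garg, Oliveira, and Solymosi \cite{DGOS}.
\end{remark}

In Section \ref{sec:preliminaries}, we construct the residual operator of an equiangular system and establish its basic properties. Section \ref{sec:examples} contains examples. In Section \ref{sec:key-lemmas}, we associate a finite set of roots to a curvature bracket and show that the bracket splits unless the roots have many collinear triples. We deduce Theorem \ref{thm:curvature} in Section \ref{sec:proof-bound} and Theorem \ref{thm:main} in Section \ref{sec:proof-main}. Section \ref{sec:conclusion} describes what remains open.

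\section{Preliminaries} \label{sec:preliminaries}

Let $\Herm_d$ be the real space of Hermitian $d\times d$ matrices, with inner product $\tr(XY)$. For $K\in\Herm_d$, write $K\otimes K$ for the operator $X\mapsto\tr(KX)K$. Every self-adjoint operator on $\Herm_d$ has the form $\Phi=\sum_a\varepsilon_aK_a\otimes K_a$, with $\varepsilon_a=\pm1$ and the $K_a$ linearly independent. We extend $\Phi$ complex-linearly to all $d\times d$ matrices.

\begin{definition}
The operator $\Phi$ is \textbf{balanced} if $\Phi(xy^*)v=\Phi(vy^*)x$ for all $x,y,v\in\C^d$. Equivalently,
\begin{equation} \label{eqn:balanced}
\sum_a\varepsilon_a(y^*K_ax)(w^*K_av)=\sum_a\varepsilon_a(y^*K_av)(w^*K_ax)
\end{equation}
for all $x,y,v,w$. Equivalently, $\Phi(X)=\sum_a\varepsilon_aK_aXK_a$ for all $X$.
\end{definition}

Balanced operators form a real vector space. It contains $X\mapsto X+\tr(X)I$, and it contains $P\otimes P$ for every rank-one projection $P$.

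\begin{definition}
Given equiangular lines with overlap $\alpha$, put $P_i=v_iv_i^*$. The \textbf{residual operator} of the system is the balanced operator
\[\Phi(X)=X+\tr(X)I-\frac1{1-\alpha}\sum_{i=1}^N\tr(P_iX)P_i.\]
\end{definition}

\subsection{Basic facts}

We begin with the link to curvature.

\begin{proposition} \label{prop:dictionary}
Let $K_1,\dots,K_k\in\Herm_d$ be linearly independent. Then $\sum_aK_a\otimes K_a$ is balanced if and only if
\[[x,y]=\big(\mathrm{Im}\,x^*K_ay\big)_{a=1}^k\in\R^k\]
is a curvature bracket on the real vector space $\C^d$. In that case its rank is $k$ and its dimension is $2\rank\sum_aK_a^2$.
\end{proposition}

\begin{proof}
The $a$-th component of the bracket is the $2$-form $\omega_a=\frac1{2\sqrt{-1}}\sum_{i,j}(K_a)_{ij}\,d\bar z_i\wedge dz_j$. These forms are linearly independent, and \eqref{eqn:bianchi} says that $\sum_a\omega_a\wedge\omega_a=0$. Comparing coefficients, this holds if and only if
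\[\sum_a(K_a)_{ij}(K_a)_{lm}=\sum_a(K_a)_{im}(K_a)_{lj}\]
for all indices, which is \eqref{eqn:balanced}. Finally, $[y,\C^d]=0$ if and only if $y$ lies in $\bigcap_a\ker K_a=\ker\sum_aK_a^2$.
\end{proof}

The next statement will be used only to determine the overlap.

\begin{proposition} \label{prop:identity}
Let $\Phi$ be balanced, with at most one negative eigenvalue counted with multiplicity. If $I\in\im\Phi$, then $\rank\Phi\geq d$.
\end{proposition}

\begin{proof}
Write $\Phi=\sum_a\varepsilon_aK_a\otimes K_a$ as above, and let $W$ be the complex span of the $K_a$. Choose $x$ so that $U=Wx$ has maximal dimension. We may assume $U^\perp\neq0$.

If $K\in W$ and $Kx=0$, then $\im K\subseteq U$. Indeed, if $Kv\notin U$, then $W(x+tv)$ has larger dimension than $U$ for small $t\neq0$. So for $y,y'\in U^\perp$, the functional $K\mapsto y^*Ky'$ on $W$ factors through $K\mapsto Kx$, and hence equals $K\mapsto z^*Kx$ for some $z$. For $w,w'\in U^\perp$, we then have by \eqref{eqn:balanced}
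\[\sum_a\varepsilon_a(y^*K_ay')(w^*K_aw')=\sum_a\varepsilon_a(z^*K_aw')(w^*K_ax)=0.\]
Thus the vectors $(y^*K_ay')_a$, for $y,y'\in U^\perp$, span a totally isotropic subspace for the form $\sum\varepsilon_a\xi_a^2$. This subspace is stable under complex conjugation, so it has dimension at most one by the hypothesis on the signs. Since $I\in W$, there is therefore a nonzero real vector $(\nu_a)$ with $y^*K_ay'=\nu_a\,y^*y'$ for all $y,y'\in U^\perp$.

Let $G=\sum_a\varepsilon_a\nu_aK_a\neq0$, and choose $w,v\in\C^d$ with $w^*Gv\neq0$. The matrices $\Phi(xz^*)=\sum_a\varepsilon_a(z^*K_ax)K_a$, for $z\in\C^d$, form a subspace of $W$ of dimension $\dim U$. They have image in $U$, because $\Phi$ is balanced. On the other hand, for $0\neq y\in U^\perp$, equation \eqref{eqn:balanced} gives
\[y^*\Phi(yw^*)v=(y^*y)\,w^*Gv\neq0,\]
so the image of $\Phi(yw^*)$ is not contained in $U$. Hence $\dim W\geq\dim U+\dim U^\perp=d$.
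\end{proof}

\begin{proposition}[Structure of the residual operator] \label{prop:residual}
Suppose an equiangular system has deficiency $k\leq d-2$. Then $\alpha=1/(d+1)$, and its residual operator $\Phi$ is positive semidefinite of rank $k$, with image
\[\mathcal R=\{Y\in\Herm_d:\tr(P_iY)=\tfrac1{d+1}\tr Y\text{ for all }i\}.\]
For every expression $\Phi=\sum_{a=1}^kK_a\otimes K_a$, we have
\begin{equation} \label{eqn:gram}
\tr(K_aK_b)=\delta_{ab}+\alpha\tr(K_a)\tr(K_b).
\end{equation}
\end{proposition}

\begin{proof}
The $P_i$ are linearly independent, since their Gram matrix is positive definite. So their orthogonal complement $S\subseteq\Herm_d$ has dimension $k$. The orthogonal complement of the differences $P_i-P_j$ is $S\oplus\R I$, and $\mathcal R$ is a hyperplane in it. The matrix
\[Z=\Phi(P_j)=I-\frac\alpha{1-\alpha}\sum_iP_i\]
does not depend on $j$. As $\Phi$ is self-adjoint, it follows that $\im\Phi\subseteq S\oplus\R I$.

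For $X\in S$ we have $\Phi(X)=X+\tr(X)I$. Thus the quadratic form of $\Phi$ is positive definite on $S$, and $\Phi(S)=\mathcal R$. In particular, $\Phi$ has at least $k$ positive eigenvalues and at most one negative eigenvalue, and $\im\Phi=\mathcal R+\R Z$. We compute
\[(d+1)\tr(P_iZ)-\tr Z=\big(1-(d+1)\alpha\big)\Big(1+\frac{N\alpha}{1-\alpha}\Big).\]
If $\alpha\neq1/(d+1)$, then $Z\notin\mathcal R$, so $\im\Phi=S\oplus\R I$. Proposition \ref{prop:identity} then gives $k+1\geq d$, a contradiction. So $\alpha=1/(d+1)$ and $\im\Phi=\mathcal R$, and $\Phi$ is positive semidefinite of rank $k$.

In any expression as in the statement, the $K_a$ form a basis of $\mathcal R$. The matrix $X_b=K_b-\alpha\tr(K_b)I$ lies in $S$ and satisfies $\Phi(X_b)=K_b$. Therefore $\tr(K_aX_b)=\delta_{ab}$, which is \eqref{eqn:gram}.
\end{proof}

\begin{proposition}[Balanced summands have large support] \label{prop:support}
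In the setting of Proposition \ref{prop:residual}, let $J$ be a set of $j\geq1$ indices such that $\Phi_J=\sum_{a\in J}K_a\otimes K_a$ is balanced. Then
\[\rank\sum_{a\in J}K_a^2\geq\frac{j(d+1)}{d+j}.\]
\end{proposition}

\begin{proof}
Since $\Phi_J$ is balanced, the matrix $A=\Phi_J(I)$ equals both $\sum_J\tr(K_a)K_a$ and $\sum_JK_a^2$. Put $t=\tr A=\sum_J(\tr K_a)^2$. Applying \eqref{eqn:gram} to the second expression gives $t=j+\alpha t$, so $t=j(d+1)/d$. Applying it to the first gives $\tr(A^2)=t+\alpha t^2$. By Cauchy--Schwarz,
\[\rank A\geq\frac{(\tr A)^2}{\tr(A^2)}=\frac t{1+\alpha t}=\frac{j(d+1)}{d+j}.\qedhere\]
\end{proof}

Lastly, we record the Sylvester--Gallai theorem that we need. It is the case of one-dimensional subspaces in the cited result.

\begin{theorem}[{\cite[Theorem 1.6]{DGOS}}] \label{thm:SG}
Let $p_1,\dots,p_s$ be pairwise linearly independent vectors in a complex vector space, and let $\eta>0$. Suppose that for each $i$ there are at least $\eta(s-1)$ indices $j\neq i$ such that the span of $p_i$ and $p_j$ contains a third vector of the list. Then the $p_i$ span a space of dimension at most $\lceil4/\eta\rceil-1$.
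\end{theorem}

\section{Examples} \label{sec:examples}

The examples in this section show how much room there is in our two theorems. They are not used in the proofs.

\begin{example}[Singer difference sets] \label{ex:singer}
Let $d-1$ be a prime power. By Singer's theorem \cite{Sin}, the cyclic group of order $d^2-d+1$ has a subset $D$ of size $d$ such that every nonzero element is a difference of elements of $D$ in exactly one way. Restricting the characters of the group to $D$ gives $d^2-d+1$ equiangular lines in $\C^d$, with overlap $(d-1)/d^2$. This system has deficiency $d-1$. It lies in no SIC, since a SIC has overlap $1/(d+1)$.
\end{example}

Some hypothesis on splitting is needed in Theorem \ref{thm:curvature}:

\begin{example}[Sums of planes]
The map $\R^2\times\R^2\to\R$ given by the determinant is a curvature bracket. The direct sum of $k$ copies has rank $k$ and dimension $2k$, so $\delta=k$.
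\end{example}

For brackets that do not split, the square root growth does occur.

\begin{example}[Real symmetric matrices] \label{ex:symmetric}
Let $p\geq3$. Let $V$ be the space of traceless real symmetric $p\times p$ matrices, let $E=\Lambda^2\R^p$ be the space of skew-symmetric matrices, and let the bracket be the commutator. The Bianchi identity follows from the Jacobi identity. Here $k=\binom p2$ and $\delta=p-1$, so $\delta>\sqrt{2k}-1$. For $p=3$, equality holds in Theorem \ref{thm:curvature}.

To see that this bracket does not split, let $H$ be an orthogonal projection of $E$ such that $H[\,,]$ satisfies \eqref{eqn:bianchi}. For diagonal $x,z$ we get $\langle H[x,y],[z,y']\rangle=\langle H[x,y'],[z,y]\rangle$. Taking $y,y'$ to be elementary symmetric matrices shows that $H$ is diagonal in the basis $e_i\wedge e_j$. The same is true for every orthonormal basis of $\R^p$. So each decomposable unit bivector lies in $\ker H$ or in $\im H$. These bivectors form a connected spanning set, and hence $H$ is $0$ or the identity.
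\end{example}

\section{Key lemmas} \label{sec:key-lemmas}

Throughout this section, $[\,,]:V\times V\to E$ is a curvature bracket such that $[y,V]\neq0$ for $y\neq0$, and $\dim V-\dim E\geq2$. We first show that it has a root decomposition resembling that of a symmetric space. We then show that the roots outside any linear subspace generate a summand.

\subsection{Roots}

Call $x\in V$ \textbf{regular} if the map $[x,\cdot\,]$ has maximal rank. This is an open condition. For regular $x$, put
\[u(y)=[x,y],\qquad\fa=\ker u,\qquad E'=\im u,\qquad E_0=(E')^\perp.\]
Note that $x\in\fa$ and $\dim\fa\geq\dim V-\dim E\geq2$.

\begin{lemma} \label{lem:roots}
There is a finite spanning set $\Delta\subset\fa^*$, contained in the affine hyperplane $\{p:p(x)=1\}$, and an orthogonal decomposition $E'=\bigoplus_{p\in\Delta}E_p$ into nonzero subspaces, such that
\[[z,y]=p(z)u(y)\qquad\text{for all }z\in\fa\text{ and }y\in V_p:=u^{-1}(E_p).\]
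\end{lemma}

\begin{proof}
Let $z\in\fa$ and $y\in V$. We have $[x+ty,z]=t[y,z]$. If $[y,z]\notin E'$, then $[x+ty,\cdot\,]$ would have larger rank than $u$ for small $t\neq0$. So $[\fa,V]\subseteq E'$.

If $[z',z]=0$, then \eqref{eqn:bianchi} gives
\begin{equation} \label{eqn:commute}
\langle[z',y],[z,y']\rangle=\langle[z',y'],[z,y]\rangle\qquad\text{for all }y,y'\in V.
\end{equation}
Taking $z'=x$ and $y\in\fa$ shows that $[\fa,\fa]\perp E'$, so $[\fa,\fa]=0$. We may therefore define an operator $M_z$ on $E'$ by $M_zu(y)=[z,y]$. By \eqref{eqn:commute} with $z'=x$, it is symmetric. By \eqref{eqn:commute} with $z'\in\fa$, the operators $M_z$ and $M_{z'}$ commute.

Let $\Delta$ be the set of joint eigenvalues, and let $E_p$ be the joint eigenspaces. Since $M_x$ is the identity, $p(x)=1$ for all $p$. If $p(z)=0$ for all $p$, then $[z,V]=0$, so $z=0$.
\end{proof}

We call the elements of $\Delta$ \textbf{roots}, and regard them as points of an affine space. Distinct roots are linearly independent, and three distinct roots are linearly dependent exactly when they are collinear. We have $V=\sum_pV_p$, and each $V_p$ contains $\fa$. We write $e_p$ for the component of $e\in E$ in $E_p$.

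For $y_1\in V_p$, $y_2\in V_q$ and $y_3\in V_g$, the Bianchi identity with its fourth argument in $\fa$ becomes the following relation in $\fa^*$:
\begin{equation} \label{eqn:triple}
\langle[y_2,y_3],u(y_1)\rangle\,p+\langle[y_3,y_1],u(y_2)\rangle\,q+\langle[y_1,y_2],u(y_3)\rangle\,g=0.
\end{equation}
If $p,q,g$ are distinct and one of the three coefficients vanishes, then all three do. In that case we call the triple $(y_1,y_2,y_3)$ \textbf{inactive}. It is always inactive when $p,q,g$ are not collinear. Taking instead $p=q\neq g$ in \eqref{eqn:triple}, we find
\begin{equation} \label{eqn:same-root}
[V_p,V_p]\subseteq E_p\oplus E_0.
\end{equation}

\subsection{Moving the base point}

From now on, we fix a regular $x$ for which $|\Delta|$ is as large as possible.

Near $x$, the spaces $\fa$ and $E'$ vary smoothly, and so do the roots and the spaces $E_p$. To see the latter, choose $z\in\fa$ separating the roots and extend it to a smooth section of the spaces $\fa$. At nearby points $M_z$ has at least $|\Delta|$ distinct eigenvalues by continuity, and at most $|\Delta|$ by maximality. So its eigenspaces have constant dimension, vary smoothly, and are the joint eigenspaces.

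\begin{remark}[Setup] \label{rmk:setup}
Fix $f\in\Delta$, and choose $z\in\fa$ with $f(z)=0$ and $p(z)\neq0$ for all roots $p\neq f$. The map $[z,\cdot\,]$ has kernel $V_f$ and image $\bigoplus_{p\neq f}E_p$. Let $\pi_f$ be the orthogonal projection onto $E_f\oplus E_0$, so that $\pi_f[z,V]=0$.

Given $y\in V$, move the base point to $x+ty$. We can extend $z$ to a smooth curve $z(t)=z+tz_1+t^2z_2+\cdots$ such that $[x+ty,z(t)]=0$ and the root continuing $f$ vanishes on $z(t)$. The maps $[z(t),\cdot\,]$ then have constant rank for small $t$. So every $b\in V_f$ extends to a smooth curve $b(t)=b+tb_1+t^2b_2+\cdots$ with $[z(t),b(t)]=0$. Expanding both equations gives
\begin{align}
u(z_1)&=[z,y], & [z_1,b]+[z,b_1]&=0, \label{eqn:first}\\
u(z_2)&=[z_1,y], & [z_2,b]+[z_1,b_1]+[z,b_2]&=0. \label{eqn:second}
\end{align}
The vectors $z_1$ and $z_2$ do not depend on $b$.
\end{remark}

\begin{lemma} \label{lem:scalar}
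Let $f\in\Delta$ and let $w\in V$ satisfy $u(w)_f=0$. There is a scalar $s_f(w)$, linear in $w$, such that
\[\pi_f[w,b]=s_f(w)\,u(b)\qquad\text{for all }b\in V_f.\]
\end{lemma}

\begin{proof}
In Remark \ref{rmk:setup}, choose $y$ with $[z,y]=u(w)$. By \eqref{eqn:first}, we have $w-z_1\in\fa$ and $\pi_f[z_1,b]=0$. So $\pi_f[w,b]=f(w-z_1)u(b)$. The scalar is unique since $E_f\neq0$, and hence it is linear in $w$.
\end{proof}

Combining this with \eqref{eqn:triple}, we obtain for $p\neq q$, $y\in V_p$ and $y'\in V_q$ the formula
\begin{equation} \label{eqn:two-roots}
[y,y']=s_q(y)\,u(y')-s_p(y')\,u(y)+\sum_g[y,y']_g,
\end{equation}
where $g$ runs over the roots on the line through $p$ and $q$, other than $p$ and $q$. In particular, there is no component in $E_0$.

\subsection{Splitting along a subspace}

Let $F$ be the set of roots lying in some linear subspace of $\fa^*$, and let $P=\Delta\setminus F$. Assume that both sets are nonempty. We will often use that a line containing a root of $P$ contains at most one root of $F$. Put
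\[V_P=\sum_{p\in P}V_p,\qquad A=\operatorname{span}[V_P,V_P],\qquad B=A^\perp.\]
We write $e_A$ and $e_B$ for the components of $e\in E$.

The space $A$ contains $E_p=[x,V_p]$ for each $p\in P$. Modulo these spaces, each bracket $[y,y']$ with $y\in V_p$, $y'\in V_q$ and $p,q\in P$ lies in $E_0$ or in a single $E_f$, by \eqref{eqn:same-root} and \eqref{eqn:two-roots}. So $A$ and $B$ are both compatible with the decomposition $E=E_0\oplus\bigoplus_gE_g$. Moreover, for $f\in F$,
\begin{equation} \label{eqn:generators}
A\cap E_f=\operatorname{span}\{[y,y']_f: y\in V_p,\ y'\in V_q\},
\end{equation}
where $p,q$ run over the pairs of distinct roots in $P$ that are collinear with $f$.

Let $V_A=u^{-1}(A)$ and $V_B=u^{-1}(B)$. Then $V=V_A+V_B$, and each of $V_A$ and $V_B$ is the sum of its intersections with the spaces $V_g$.

\begin{lemma} \label{lem:inactive}
Let $g_1,g_2,g_3$ be distinct roots and let $y_i\in V_{g_i}$. If $y_1\in V_A$ and $y_2\in V_B$, then $(y_1,y_2,y_3)$ is inactive.
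\end{lemma}

\begin{proof}
We may assume that the roots are collinear and that $u(y_2)\neq0$, so $g_2\in F$. Then $g_1$ and $g_3$ are both in $P$ or both in $F$.

\medskip
\textit{Case 1:} $g_1,g_3\in P$. Then $[y_3,y_1]\in A$ is orthogonal to $u(y_2)$, so the triple is inactive.

\medskip
\textit{Case 2:} $g_1,g_3\in F$. By \eqref{eqn:generators}, it suffices to show that $[y_2,y_3]$ is orthogonal to $[y,y']_{g_1}$, where $y\in V_p$, $y'\in V_q$, and $p,q\in P$ are distinct and collinear with $g_1$. The lines $pq$ and $g_2g_3$ meet only at $g_1$. So by \eqref{eqn:two-roots}, the inner product in question equals
\[\langle[y,y'],[y_2,y_3]\rangle=\langle[y,y_2],[y',y_3]\rangle-\langle[y,y_3],[y',y_2]\rangle.\]
By Case 1 and \eqref{eqn:two-roots}, we have $[y,y_2]\in E_p\oplus E_{g_2}$. The components of $[y',y_3]$ belong to roots on the line $qg_3$, which contains neither $p$ nor $g_2$. So the first term on the right vanishes. The second vanishes by exchanging $p$ and $q$.
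\end{proof}

The next lemma is the only place where we need the second-order equations \eqref{eqn:second}. They handle the roots $f$ for which $E_f$ meets both $A$ and $B$, as well as the components in $E_0$.

\begin{lemma} \label{lem:diagonal}
For each $w\in V_A$ there is an operator $C(w)$ on $E'$, acting by a scalar on each $E_g$, such that
\[[w,b]_B=C(w)\,u(b)_B\qquad\text{for all }b\in V.\]
In particular, $[V_A,V_A]\subseteq A$.
\end{lemma}

\begin{proof}
By linearity we may assume $w\in V_f\cap V_A$ for a root $f$. For each root $g$, we must find a scalar $c$ such that $[w,b]_B=c\,u(b)_B$ for all $b\in V_g$.

If $g\neq f$, apply \eqref{eqn:two-roots}. We have $u(w)\in A$, and the components of $[w,b]$ at third roots lie in $A$ by Lemma \ref{lem:inactive}. So $c=s_g(w)$ works. If $g=f\in P$, then both sides vanish.

Suppose $g=f\in F$. For $w\in\fa$ we can take $c=f(w)$. So by \eqref{eqn:generators}, it is enough to treat one vector $w\in V_f$ for which $u(w)$ is a nonzero multiple of $[y_p,y_q]_f$. Here $y_p\in V_p$ and $y_q\in V_q$ are given, and $p,q\in P$ are distinct and collinear with $f$.

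Apply Remark \ref{rmk:setup} with $y=y_p+y_q$. By \eqref{eqn:first} and \eqref{eqn:second},
\[z_1\in p(z)y_p+q(z)y_q+\fa\subseteq V_P,\qquad u(z_2)_f=\big(p(z)-q(z)\big)[y_p,y_q]_f.\]
We have $p(z)\neq q(z)$, since evaluation at $z$ is a nonconstant affine function on the line through $p$, $q$ and $f$. Write $z_2=w+w'$ with $w\in V_f$ and $u(w')_f=0$. This is the vector $w$ that we will treat.

By \eqref{eqn:first} we have $\pi_f[z_1,V_f]=0$. All roots on the line $pq$ other than $f$ lie in $P$, so \eqref{eqn:two-roots} gives
\[[z_1,V_f]\subseteq\bigoplus_{h\in P}E_h\subseteq A.\]
Now let $b\in V_f$. Since $[z,b_1]=-[z_1,b]$, and $f$ is the only root vanishing on $z$, we get $b_1\in V_P+V_f$. Hence $[z_1,b_1]\in A$. Applying $\pi_f$, which preserves $A$, to \eqref{eqn:second} shows that $\pi_f[z_2,b]\in A$. But by \eqref{eqn:same-root} and Lemma \ref{lem:scalar},
\[\pi_f[z_2,b]=[w,b]+s_f(w')\,u(b).\]
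So $c=-s_f(w')$ works.
\end{proof}

\begin{proposition} \label{prop:split}
The components $[\,,]_A$ and $[\,,]_B$ both satisfy the Bianchi identity.
\end{proposition}

\begin{proof}
We first show that $[V_B,V_B]\subseteq B$. For $b\in V_B$, let $D(b)$ be the operator on $\bigoplus_{p\in P}E_p$ that acts on $E_p$ by the scalar $s_p(b)$. Write $b$ as a sum of vectors in the spaces $V_f\cap V_B$ with $f\in F$. Then Lemma \ref{lem:inactive} and \eqref{eqn:two-roots} give $[y,b]_A=-D(b)u(y)$ for all $y\in V_P$. Together with Lemma \ref{lem:diagonal}, this yields
\[\langle[y,b],[y',b']\rangle=\langle D(b)u(y),D(b')u(y')\rangle+\langle C(y)u(b),C(y')u(b')\rangle\]
for $y,y'\in V_P$ and $b,b'\in V_B$. The operators involved are scalar on each root space, so the right side is unchanged when $b$ and $b'$ are exchanged. By \eqref{eqn:bianchi}, we conclude that $\langle[y,y'],[b,b']\rangle=0$, as claimed.

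Now let $\Omega_A$ be the alternating $4$-form
\[\Omega_A(a,b,c,e)=\langle[a,b]_A,[c,e]_A\rangle-\langle[a,c]_A,[b,e]_A\rangle+\langle[a,e]_A,[b,c]_A\rangle,\]
and define $\Omega_B$ likewise. We have $\Omega_A+\Omega_B=0$. It therefore suffices to show that one of the two forms vanishes on any four vectors, each taken from $V_A$ or $V_B$.

If at least three of the vectors lie in $V_B$, then $\Omega_A$ vanishes, because $[V_B,V_B]_A=0$. Otherwise two of them, $w$ and $w'$, lie in $V_A$. Call the other two $b$ and $b'$. By Lemma \ref{lem:diagonal}, we have $[w,w']_B=0$ and
\[\Omega_B(w,w',b,b')=-\langle C(w)u(b)_B,C(w')u(b')_B\rangle+\langle C(w)u(b')_B,C(w')u(b)_B\rangle=0.\qedhere\]
\end{proof}

\section{Proof of the dimension bound} \label{sec:proof-bound}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
After dividing $V$ by $\{y:[y,V]=0\}$, we are in the setting of Section \ref{sec:key-lemmas}. Put $r=\dim\fa$ and $s=|\Delta|$, so that $r\geq\delta\geq2$ and $s\leq k$. Call a line \emph{special} if it contains at least three roots.

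Fix $f\in\Delta$. We claim that $f$ and the special lines through $f$ linearly span $\fa^*$. Suppose not, and let $F$ be the set of roots in their span. Then $P=\Delta\setminus F$ is nonempty, so $A\neq0$. No two roots of $P$ are collinear with $f$, so $E_f\subseteq B$ by \eqref{eqn:generators}. By Proposition \ref{prop:split}, the bracket splits, a contradiction.

Thus each root lies on at least $r-1$ special lines, and these contain at least $2(r-1)$ other roots. We apply Theorem \ref{thm:SG} to the roots, viewed in $\fa^*\otimes\C$, with $\eta=2(r-1)/(s-1)$. It gives
\[r\leq\lceil4/\eta\rceil-1<\frac{2(s-1)}{r-1}.\]
So $r(r-1)<2(s-1)$. Both sides are even, and hence
\[\delta(\delta-1)\leq r(r-1)\leq2s-4\leq2k-4.\qedhere\]
\end{proof}

\section{Proof of main theorem} \label{sec:proof-main}

Consider an equiangular system of deficiency $k\leq d-3\sqrt d$. In particular $k\leq d-2$, so Proposition \ref{prop:residual} applies. Thus $\alpha=1/(d+1)$, and the residual operator is $\Phi=\sum_{a=1}^kK_a\otimes K_a$. For $1\leq j\leq k$, put
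\[h(j)=\frac{2j(d+1)}{d+j}-j=\frac{j(d-j+2)}{d+j}.\]

\begin{lemma} \label{lem:numerical}
If $2\leq j\leq k$, then $h(j)>1$ and $h(j)\big(h(j)-1\big)>2j-4$.
\end{lemma}

\begin{proof}
Let $e=d-j$, so that $e>0$ and $e^2\geq9d$. We have $h(j)-1=(j-1)e/(d+j)>0$. Since $(d+j)^2=4jd+e^2$,
\[h(j)\big(h(j)-1\big)>\frac{j(j-1)e^2}{4jd+e^2}\geq\frac{9j(j-1)}{4j+9}.\]
The last quantity exceeds $2j-4$, because $9j(j-1)-(2j-4)(4j+9)=j^2-11j+36$ is always positive.
\end{proof}

\subsection{Existence}

Form the curvature bracket of Proposition \ref{prop:dictionary}, and split it repeatedly until no piece splits further. An orthogonal change of the tuple $(K_a)$ does not alter $\Phi$, so we may assume that the pieces correspond to the blocks of a partition of $\{1,\dots,k\}$.

Let $J$ be a block, of size $j$. By Proposition \ref{prop:dictionary}, the operator $\Phi_J$ is balanced, and the corresponding piece has rank $j$ and dimension $n=2\rank\sum_JK_a^2$. By Proposition \ref{prop:support},
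\[\delta=n-j\geq h(j).\]
If $j\geq2$, then Lemma \ref{lem:numerical} gives $\delta\geq2$ and $\delta(\delta-1)>2j-4$. This contradicts Theorem \ref{thm:curvature}.

So every block is a single index, and each $K_a\otimes K_a$ is balanced. Evaluating at $I$ gives $K_a^2=\tr(K_a)K_a$. As $K_a$ is nonzero and Hermitian, $\tr K_a\neq0$. Therefore $Q_a=K_a/\tr K_a$ is an orthogonal projection of trace one. Since $Q_a\in\mathcal R$, we have $\tr(P_iQ_a)=\alpha$ for all $i$. By \eqref{eqn:gram}, we have $\tr(Q_aQ_b)=\alpha$ for $a\neq b$. The images of the $P_i$ and the $Q_a$ are thus $d^2$ equiangular lines.

\subsection{Uniqueness}

Let $Q$ be the projection onto any line that can be adjoined to the original system. Then $\tr(P_iQ)=\alpha$ for all $i$, so $Q\in\mathcal R$. Write $Q=\sum_{a\in J}c_aQ_a$ with all $c_a\neq0$, and put $j=|J|$.

Let $T$ be a $d\times j$ matrix whose columns are unit vectors spanning the images of the $Q_a$ for $a\in J$. Then $Q=T\operatorname{diag}(c_a)T^*$. The operator $\Phi_J$ is balanced, being a sum of balanced operators, and $\rank T=\rank\sum_JK_a^2$. By Sylvester's rank inequality and Proposition \ref{prop:support},
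\[1=\rank Q\geq2\rank T-j\geq h(j).\]
Lemma \ref{lem:numerical} forces $j=1$, so $Q$ is one of the $Q_a$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Further considerations} \label{sec:conclusion}

Theorem \ref{thm:main} and Example \ref{ex:singer} leave a window of about $3\sqrt d$ deficiencies undecided.

\begin{question}
Is every system of at least $d^2-d+2$ equiangular lines in $\C^d$ contained in a SIC?
\end{question}

The dimension count in our proof cannot close this window. For $p\geq2$, let Hermitian $p\times p$ matrices $H$ act on complex symmetric matrices by $K_H(x)=Hx+xH^{\mathsf T}$. Summing $K_H\otimes K_H$ over an orthonormal basis of $\Herm_p$ gives a balanced operator, the curvature of the Lagrangian Grassmannian. It has rank $j=p^2$, its support has dimension $p(p+1)/2$, and no $K_H$ has rank one. These numbers give equality in Proposition \ref{prop:support} when $d=p^2+2p$, that is, at deficiency about $d-2\sqrt d$. We do not know whether this operator arises from an equiangular system.

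\subsection{Fixed overlap}

The Singer systems fail to extend because their overlap is wrong. For systems that already have the overlap of a SIC, we have no example showing that \eqref{eqn:bound} is close to optimal.

\begin{question}
What is the least deficiency of a system in $\C^d$ with overlap $1/(d+1)$ that lies in no SIC?
\end{question}

\subsection{Curvature operators}

The results of Section \ref{sec:key-lemmas} show that the roots of a bracket that does not split behave much like an irreducible root system. It would be interesting to know how far the resemblance goes, in analogy with the Berger--Simons theorem \cite{Sim}.

\begin{problem}
Classify the curvature brackets with $n-k\geq3$ that do not split. In particular, decide whether each one is the pullback, under a linear map, of the curvature of a compact symmetric space.
\end{problem}

\end{document}
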